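\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Beta}{\mathrm{B}}

\begin{document}
\title{Loss of Conformality at the Ultraviolet Fixed Point\\ of Efimov Physics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For identical bosons at unitarity in $d$ dimensions, the three-body coupling has
an infrared and an ultraviolet fixed point for $2<d<d_1=2.30$, and they merge at
$d_1$. We show that the ultraviolet fixed point is not conformal anywhere in this
window. For every $2<d\le d_1$, the four-body sector has an imaginary scaling
exponent $i\sigma$, a renormalization group limit cycle, and a geometric tower of
tetramers, although there are no dimers or trimers. The critical dimension of
this branch is therefore exactly $2$. Near that dimension we obtain
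$\sigma^2=27(d-2)-c_2(d-2)^2+O((d-2)^3)$, with $c_2=282.37\ldots$ given in closed
form. Both results follow from analytic bounds on the full four-body problem.
\end{abstract}

\section{Introduction}

A field theory is conformal only if all of its couplings sit at fixed points of
the renormalization group (RG) flow. Conformality is often lost because an
infrared (IR) and an ultraviolet (UV) fixed point collide and become complex
\cite{Kaplan}. The Efimov effect \cite{Efimov}, whose RG flow is a limit cycle
\cite{BHvK}, is an example. Mohapatra and Braaten derived the beta function of
the three-body coupling $\hat G$ for identical bosons at unitarity in $d$
dimensions \cite{MB1,MB2}. Its zeros are
\begin{equation}
\hat G_\pm=-\frac{1\pm s}{1\mp s},
\end{equation}
where $s(d)$ is the three-body scaling exponent. For $2<d<d_1$ and $d_2<d<4$,
$\hat G_+$ is a UV fixed point and $\hat G_-$ is an IR fixed point. They merge at
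the critical dimensions $d_1=2.30$ and $d_2=3.76$ of Ref.~\cite{Nielsen}.

That analysis stops at three particles, and a fixed point of the three-body flow
need not survive the addition of a fourth. Four-body towers at a three-body
resonance are known in other settings. Nishida found a limit cycle for resonant
anyons near the fermion limit \cite{Anyons}. He also found the semisuper Efimov
effect for bosons in $d=2$ without two-body interactions \cite{Nishida}; see
Ref.~\cite{Horinouchi} for extensions, and Ref.~\cite{Rau} for a proof of an
Efimov-type effect in that setting. Hryhorchak and Pastukhov found a four-body
Efimov effect for $1.04<d<2$, again with three-body forces only \cite{HP}. In
these bosonic models the four-body problem reduces to an integral equation for
a function of one momentum. There is no such reduction at $\hat G_+$, where
pairs and triples are both resonant, and we know of no earlier determination of
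the four-body exponent there.

In this article, we study the lowest eigenvalue $\lambda_0$ of the four-body
hyperangular operator at $\hat G_+$. It is the four-body analog of $s^2$. We
establish two results.
\begin{itemize}
\item[(I)] For every $2<d\le d_1$, the eigenvalue is negative:
\begin{equation}
\lambda_0=-\sigma^2,\qquad \sigma^2>0.02\,(d/2-s)^2>0 .
\label{resultI}
\end{equation}
\item[(II)] As $\epsilon=d-2\to0^+$, all other eigenvalues with zero angular
momentum are at least $4-O(\epsilon)$, and
\begin{align}
\sigma^2&=27\,\epsilon-c_2\,\epsilon^2+O(\epsilon^3),
\label{resultII}\\
c_2&=\frac{729}{4}\Big[\frac{\pi^2}{6}-\mathrm{Li}_2\big(\tfrac19\big)\Big]
+\frac{97}{4}-\frac{27}{2}\,(26\ln2-15\ln3)=282.37\ldots
\label{c2}
\end{align}
\end{itemize}
Sections~\ref{two} and \ref{three} collect the two-body and three-body input.
In Section~\ref{four}, we derive (I) and (II) and the resulting limit cycle.
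Section~\ref{sum} is a summary.

\section{Two-body Sector}\label{two}

We set $\hbar=m=1$, $\nu=(d-2)/2$, and $S_d=2\pi^{d/2}/\Gamma(d/2)$. In the
Jacobi coordinates
\begin{equation}
\bm x=\frac{\bm r_1-\bm r_2}{\sqrt2},\quad
\bm y=\sqrt{\frac23}\Big(\bm r_3-\frac{\bm r_1+\bm r_2}{2}\Big),\quad
\bm z=\frac{\sqrt3}{2}\Big(\bm r_4-\frac{\bm r_1+\bm r_2+\bm r_3}{3}\Big),
\end{equation}
the kinetic energy is $-\frac12\nabla^2$ and the four-body hyperradius is given
by $\rho^2=x^2+y^2+z^2$. We consider wavefunctions that are invariant under
permutations, rotations, and reflections. Their $d$-dimensional integrals are
integrals over the $3\times3$ matrix $X=(\bm x,\bm y,\bm z)$ with a measure
proportional to $|\det X|^{d-3}d^9X$, normalized by
$\int e^{-\rho^2}=\pi^{3d/2}$. The Laplacian is the operator associated with
$\int|\nabla\psi|^2$. This is the usual continuation in $d$, and radial and
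Gaussian integrals have their usual values.

The measure is positive and locally finite for $d>2$, so the variational
principle applies. An invariant function is even in each singular value of $X$.
If it is $C^2$, its Laplacian is therefore locally bounded, and the coplanar
configurations $\det X=0$ give no boundary terms.

Let $x_{ij}=|\bm r_i-\bm r_j|/\sqrt2$. With a zero-range interaction, a
wavefunction behaves near a pair collision as
\begin{equation}
\psi=A_\psi\,x_{12}^{-2\nu}+C_\psi+O(x_{12}^{2-2\nu}),
\label{pair}
\end{equation}
where $A_\psi$ and $C_\psi$ depend on the other coordinates. The unitary limit,
which is the UV fixed point of the two-body coupling, is the condition
$C_\psi=0$. In Green's identity for two such functions, a pair collision
contributes the surface density $2\nu S_d(C_\psi A_\phi-C_\phi A_\psi)$.

\section{Three-body Sector}\label{three}

For a triple $T$ of particles, let $R_T^2=\frac23\sum_{ij\subset T}x_{ij}^2$.
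Let $t_1,t_2,t_3$ be the three ratios $x_{ij}^2/R_T^2$, which add up to $3/2$.
We use the abbreviations
\begin{equation}
q=\frac{1-s}{2},\qquad \mu=q(1-q),\qquad \kappa=\frac d2-s=\nu+2q .
\end{equation}
The zero-energy solution is a sum of three Faddeev components \cite{Nielsen}:
\begin{gather}
u_T=R_T^{1-d-s}\,\Phi,\qquad \Phi=F(1-t_1)+F(1-t_2)+F(1-t_3),
\label{u}\\
F(w)={}_2F_1(1+\nu-q,\nu+q;1+\nu;w)=(1-w)^{-\nu}\,{}_2F_1(q,1-q;1+\nu;w).
\label{F}
\end{gather}
Each component is harmonic away from its own pair collision. The function $F$ is
positive, increasing, and convex, and it depends on $s$ only through $s^2$. Its
expansion around $w=1$ gives $A_u=\alpha\,y^{-1-s}$ and $C_u=D\,y^{1-d-s}$, where
\begin{equation}
\alpha=\frac{\Gamma(1+\nu)\Gamma(\nu)}{\Gamma(1+\nu-q)\Gamma(\nu+q)},\qquad
D=b-\frac{\cos(\pi s/2)}{\sin\pi\nu},\qquad b=2F(\tfrac14).
\end{equation}
The condition $D=0$ is the transcendental equation of Refs.~\cite{MB1,MB2}. For
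$2<d\le d_1$ it has a root $0\le s<1$, which we use from now on.

At $\hat G_+$, the atom-diatom amplitude behaves as $p^{s-1}$ at large momentum
\cite{MB1}. Multiplying by the diatom propagator $p^{2-d}$ and Fourier
transforming gives $y^{-1-s}$. Thus $\hat G_+$ is the boundary condition that the
wavefunction behaves like $u_T$ as $R_T\to0$, with no admixture of the less
singular solution $R_T^{2s}u_T$. At $s=0$, the excluded solution is $u_T\ln R_T$.

The angular function $\Phi$ has eigenvalue $s^2$ under
$-\nabla^2_{\rm ang}+(d-1)^2$. Applying Green's identity to $\Phi$ at two nearby
values of $s^2$ gives its norm:
\begin{equation}
\int_{R_T=1}\Phi^2=6\nu S_d^2\,\alpha D',\qquad D'=\partial D/\partial(s^2).
\label{norm3}
\end{equation}

We will need the following bounds for $2<d\le d_1$:
\begin{equation}
\nu<0.15,\qquad 2\nu<q\le\tfrac12,\qquad b<\tfrac94,\qquad
D'\le\frac{3b}{10\mu}.
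\label{bounds}
\end{equation}
To derive them, write $b=2(4/3)^\nu h$ with
$h={}_2F_1(q,1-q;1+\nu;\frac14)$. At $\nu=0.15$ and $s=0$, the first three terms
of $h$ give $b\sin\pi\nu>1.006$, so $d_1$ is slightly below $2.3$. The second
bound follows from $\sin\pi q=b\sin\pi\nu>\sin2\pi\nu$. The third follows from
$(4/3)^\nu<1.045$ and $h\le{}_2F_1(\frac12,\frac12;1;\frac14)<1.075$. For the
last, note that $(q)_n(1-q)_n=\prod_{j<n}[j(j+1)+\mu]$, so $h$ is a power series
in $\mu=(1-s^2)/4$ with positive coefficients. Hence
$\partial_\mu\ln h\ge(h-1)/(\mu h)\ge1/(4+4\nu+\mu)>1/5$. The product formula for
the cosine then gives
\begin{equation}
\frac{D'}{b}=-\frac14\,\partial_\mu\ln h+\sum_{n\ge0}\frac1{(2n+1)^2-s^2}
\le-\frac1{20}+\frac1{4\mu}+\frac14\le\frac{3}{10\mu}.
\end{equation}

\section{Four-body Sector}\label{four}

\subsection{Hyperangular problem}

The two-body and three-body boundary conditions are scale invariant, so the
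hyperradius separates \cite{WC}. Let
$\K=-\nabla^2_{\rm ang}+(3d/2-1)^2$ on the unit sphere $\rho=1$. If
$\K\phi=\lambda\phi$, then $\rho^{1-3d/2}f(\rho)\phi$ has energy $E$ when
\begin{equation}
-f''-\frac{f'}{\rho}+\frac{\lambda}{\rho^2}f=2Ef .
\label{radial}
\end{equation}
For a function that is homogeneous of degree $\gamma$,
\begin{equation}
\K\psi=-\nabla^2\psi+(\gamma+3d/2-1)^2\psi\qquad\text{at }\rho=1 .
\label{homog}
\end{equation}
Norms, inner products, and unlabeled integrals below refer to the unit sphere.

We impose the boundary conditions by factoring out a positive function that
satisfies them, following the Dirichlet-form method of Ref.~\cite{AHS}. Define
\begin{equation}
\Pi=\prod_{i<j}x_{ij}^{-2\nu},\qquad
J_T=u_T\prod_{ij\subset T}x_{ij}^{2\nu},\qquad W=\Pi\prod_TJ_T .
\end{equation}
Because $D=0$, the leading nonanalytic terms of $J_T$ at a pair collision are of
order $x_{ij}^{2+2\nu}$. Thus $J_T$ is positive and $C^2$ for $R_T>0$.

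Near the collision of one pair, or of two disjoint pairs, $W$ is the product of
the corresponding factors $x_{ij}^{-2\nu}$ and a positive $C^2$ function $G$ that
is even in each pair vector. Near a triple collision, $W=u_TG$ with $G$
positive, $C^2$, and symmetric in the members of $T$. Its gradient in the
internal coordinates of $T$ is then $O(R_T)$. Hence $W$ satisfies both boundary
conditions. The singular factors are harmonic, and the cross terms
$\nabla\ln x_{ij}\cdot\nabla G$ and $\nabla\ln J_T\cdot\nabla G$ are bounded by
these symmetries. Therefore $U=\K W/W$ is a bounded function on the sphere.

The operator $\K$ at $\hat G_+$ is the self-adjoint operator of the quadratic
form
\begin{equation}
Q[Wg]=\int W^2\big(|\nabla g|^2+Ug^2\big),
\label{form}
\end{equation}
closed on symmetric Lipschitz functions $g$. Since $g$ is not constrained at the
collisions, eigenfunctions obey the natural condition of zero flux there. This
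excludes terms $x_{ij}^{2\nu}$ and $R_T^{2s}$ (or $\ln R_T$) in $g$, which are
precisely the terms forbidden in Sections~\ref{two} and \ref{three}.

The form is bounded below, and its spectrum is discrete. To see the latter,
remove in turn small neighborhoods of the triple collisions, the pair
collisions, the set $\bm x\parallel\bm y$, and the set $\det X=0$. Each
neighborhood is swept out by rays on which the weighted measure is comparable to
$\tau^pd\tau$, with $p=1-2s$, $1-2\nu$, $d-2$, and $d-3$, respectively. In each
case $p>-1$, so
\[
\int_0^\delta g^2\tau^pd\tau\le o(1)\int_0^{\tau_0}(g^2+g'^2)\,\tau^pd\tau
\qquad(\delta\to0).
\]
The neighborhoods thus carry a uniformly small part of the norm on bounded
subsets of the form domain, and Rellich's theorem applies on the remainder.

Trial functions need not satisfy $C_\psi=0$. By Eq.~\eqref{pair}, $\psi/W$
contains the term $(C_\psi/A_W)x_{12}^{2\nu}$. Integrating Eq.~\eqref{form} by
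parts and adding the six equal pair contributions gives
\begin{equation}
Q(\psi,\phi)=\langle\K\psi,\phi\rangle-12\nu S_d\int_{S_{12}}C_\psi A_\phi ,
\label{green}
\end{equation}
provided there is no flux into the triple collisions. Here $\K\psi$ is evaluated
pointwise away from collisions, and $S_{12}$ is the sphere $\bm x=0$,
$y^2+z^2=1$.

\subsection{Imaginary exponent for all $2<d\le d_1$}

Our trial function is a sum over the four triples:
\begin{equation}
\Psi=u_{123}+u_{124}+u_{134}+u_{234}.
\end{equation}
The ratio $\Psi/W$ is bounded. Near a triple collision it is a nonzero constant
plus $O(R_T^{1+s})$, and near a pair collision its leading non-Lipschitz term is
of order $x_{ij}^{2\nu}$. It has finite energy, and truncating it first near the
triple collisions and then near the pair collisions approximates it by Lipschitz
functions. So $\Psi$ is in the form domain. The flux through $R_T=\delta$ is
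$O(\delta^{1-s})$, so Eq.~\eqref{green} applies.

Equation~\eqref{homog} gives $\K\Psi=\kappa^2\Psi$. On $S_{12}$ we have
$A_\Psi=\alpha(y_3^{-1-s}+y_4^{-1-s})$ and $C_\Psi=2u_{134}$, where
$y_k^2=\frac43x_{1k}^2$. Therefore
\begin{equation}
\lambda_0\le\frac{Q[\Psi]}{\|\Psi\|^2}=\kappa^2-\frac{I}{\|\Psi\|^2},\qquad
I=48\nu S_d\,\alpha\int_{S_{12}}y_3^{-1-s}\,u_{134}.
\label{rayleigh}
\end{equation}

We convert $I$ into a three-body integral. On the plane $\bm r_1=\bm r_2$, let
$R=R_{134}$ and $(t_1,t_2,t_3)=(x_{13}^2,x_{14}^2,x_{34}^2)/R^2$. Then
$\rho^2=R^2(3-t_3)/2$. The Jacobian from $(\bm y,\bm z)$ to the Jacobi
coordinates of the triple $134$ is $(3/2)^{d/2}$. A function $f$ that is
homogeneous of degree $-n$ therefore satisfies
\begin{equation}
\int_{S_{12}}f=(3/2)^{d/2}\int_{R=1}f\,\rho^{\,n-2d}.
\label{convert}
\end{equation}
In Eq.~\eqref{rayleigh}, $n-2d=-2\kappa$. We obtain $I=24\nu S_d^3\alpha P\J$,
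where
\begin{equation}
P=\frac98\Big(\frac43\Big)^{\nu}\Big(\frac{256}{243}\Big)^{q},\qquad
\J=\frac{2}{S_d^2}\int_{R=1}t_1^{\,q-1}
\Big[\frac{4(3-t_3)}{9}\Big]^{-\kappa}\Phi .
\label{J}
\end{equation}
Evaluating $\int e^{-\rho^2}u_T^2$ over all space in two ways, and using
Eq.~\eqref{norm3}, gives
\begin{equation}
\|u_T\|^2=3\nu S_d^3\,\alpha D'\,
\frac{\Gamma(1+\nu)\Gamma(2q)}{\Gamma(1+\kappa)},\qquad
\frac{I}{\|u_T\|^2}=\frac{8P\,\Gamma(1+\kappa)\,\J}{\Gamma(1+\nu)\Gamma(2q)\,D'}.
\label{ratio}
\end{equation}

Next we bound $\J$ from below. Write $t=t_1$, so that $t_2+t_3=\frac32-t$.
Symmetrizing in $t_2$ and $t_3$ and using convexity, we may replace the factor
$[4(3-t_3)/9]^{-\kappa}$ by $(1+2t/9)^{-\kappa}$. Convexity and monotonicity of
$F$ give $\Phi\ge F(1-t)+2F(\frac14+\frac t2)\ge F(1-t)+b$. The measure for $t$
on $R=1$ is $\frac12S_d^2\,t^\nu(1-t)^\nu dt$. Thus
\begin{equation}
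\J\ge\int_0^1(1+2t/9)^{-\kappa}\,d\omega,\qquad
d\omega=t^{\nu+q-1}(1-t)^\nu\,[F(1-t)+b]\,dt .
\end{equation}
Termwise integration and Gauss's summation formula give the total mass in terms
of Euler's beta function:
\begin{equation}
\J_0=\int_0^1d\omega=\Beta(q,\nu+q)+b\,\Beta(\nu+q,1+\nu).
\label{J0}
\end{equation}
Since $F(1-t)$ decreases with $t$, the mean of $t$ under $\omega/\J_0$ is at most
$(\nu+q)/(1+2\nu+q)\le13/36$. Jensen's inequality and $\kappa\le1.15$ then give
\begin{equation}
\J\ge(175/162)^{-1.15}\J_0>0.915\,\J_0 .
\end{equation}

We combine this with Eqs.~\eqref{bounds} and \eqref{ratio} and the triangle
inequality $\|\Psi\|^2\le16\|u_T\|^2$. The result is
\begin{equation}
\frac{I}{\kappa^2\|\Psi\|^2}>0.915\,Z(\nu,q),\qquad Z=\frac{q^2}{\kappa^2}\,Y,
\label{Z}
\end{equation}
\begin{equation}
Y=\frac{10}{3}\,(1-q)\,P\,\frac{\Gamma(1+\kappa)}{\Gamma(1+\nu)\Gamma(1+2q)}
\Big[\frac49\Beta(q,\nu+q)+\Beta(\nu+q,1+\nu)\Big].
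\end{equation}

It remains to minimize $Z$ over the region $0<\nu\le0.15$,
$2\nu\le q\le\frac12$, treating $\nu$ and $q$ as independent. Both beta
functions decrease with $\nu$. Their logarithmic derivatives with respect to $q$
are at most $-\ln4$: for the first because $t(1-t)\le\frac14$ in Euler's
integral, and for the second because the derivative is at most $-1/(\nu+q)$. The
digamma function $\psi^{(0)}$ satisfies
$\psi^{(0)}(1+\kappa)-\psi^{(0)}(1+\nu)\le1$ and
$\psi^{(0)}(1+\kappa)-\psi^{(0)}(1+2q)\le\pi^2\nu/6$. Hence
\begin{equation}
\partial_\nu\ln Y\le\ln\frac43+1<1.3,\qquad
\partial_q\ln Y\le-1+\ln\frac{256}{243}+\frac{\pi^2\nu}{3}-\ln4<-1.8 .
\end{equation}
It follows that $Z$ decreases in each of three directions:
\begin{itemize}
\item outward along rays from the origin, where $q/\kappa$ is constant and
$1.3\nu<1.8q$;
\item with increasing $q$ on the edge $\nu=0.15$, where
$\partial_q\ln(q^2/\kappa^2)=2\nu/(q\kappa)\le4/3$;
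\item with increasing $\nu$ on the edge $q=\frac12$, where
$\partial_\nu\ln(q^2/\kappa^2)=-2/\kappa<-1.7$.
\end{itemize}
The minimum is therefore at the corner $(0.15,\frac12)$. The tabulated values
$\Gamma(1.15)=0.93304$, $\Gamma(1.65)=0.90012$, and $\Gamma(1.8)=0.93138$ give
$\Beta(0.5,0.65)>2.630$ and $\Beta(0.65,1.15)>1.387$. Also $P>1.2056$ at the
corner, so
\begin{equation}
Z\ge\frac5{12}\cdot\frac{1.2056}{1.15}\,\Big(\frac49\cdot2.630+1.387\Big)>1.116 .
\end{equation}
Since $0.915\times1.116>1.02$, Eqs.~\eqref{rayleigh} and \eqref{Z} give
$\lambda_0<-0.02\,\kappa^2$. This is result (I).

\subsection{Expansion around two dimensions}

For small $\nu$, we can bound $\lambda_0$ from both sides. In this subsection,
the constants implied by $\lesssim$ and $O(\cdot)$ are independent of $\nu$.
With $L=\ln\frac43$, the series in Eq.~\eqref{F} and the equation $D=0$ give
\begin{equation}
q=2\nu(1+3L\nu)+O(\nu^3),\qquad b=\frac q\nu+O(\nu^2),\qquad
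D'=\frac{1-2L\nu+O(\nu^2)}{4s\nu}.
\label{small}
\end{equation}
The series also gives $1\le F(1-t)\le t^{-\nu}(1+2q|\ln t|)$. Thus
$\Phi=3+O(\nu)$ in every $L^p$ norm with $p<\infty$. From Eq.~\eqref{ratio},
$\|u_T\|^2=9\pi^3/(2\nu)+O(1)$.

\paragraph{A subspace with a gap.}
Let $\mathcal D_0$ be the closure, in the form domain, of the functions
$\phi=\Pi\chi$ with $\chi$ Lipschitz and zero near the triple collisions. Up to
rotations and permutations, there is only one triple collision on the sphere. A
Lipschitz $g$ therefore differs from a multiple of $\Psi/W$ by a function that
is $O(R_T)$. Cutting this difference off at $R_T=\delta$ costs $O(\delta^{1-s})$
in the form norm. Hence every element of the form domain is a multiple of $\Psi$
plus an element of $\mathcal D_0$.

On $\mathcal D_0$ we can use $\Pi$ in place of $W$ in Eq.~\eqref{form}:
\begin{equation}
Q[\phi]=\int\Pi^2|\nabla\chi|^2
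+\int\Big[(2-9\nu)^2-\frac{\nabla^2\Pi}{\Pi}\Big]\phi^2 .
\end{equation}
The circumradius identity used in Ref.~\cite{HHLT} gives
$\nabla^2\Pi/\Pi=4\nu^2\sum_T\varrho_T^{-2}$, where $\varrho_T\ge R_T/2$ is the
circumradius of the triangle $T$. Near $R_T=0$, the measure weighted by $\Pi^2$
is comparable to $R_T^{3-8\nu}dR_T$ along rays. Hardy's inequality on these rays
gives $\|\phi/R_T\|^2\lesssim\int\Pi^2|\nabla\chi|^2+\|\phi\|^2$. For small
$\nu$, it follows that
\begin{equation}
Q[\phi]\ge[4-O(\nu)]\,\|\phi\|^2,\qquad
\int\Pi^2|\nabla\chi|^2+\|\phi/R_T\|^2\lesssim Q[\phi].
\label{gap}
\end{equation}
Since $\mathcal D_0$ has codimension at most one, the min-max principle shows
that every eigenvalue after the first is at least $4-O(\nu)$.

We also need a bound on $A_\phi$. From a point of $S_{12}$, move along a ray
$|\bm x|=\tau<\ell/4$, where $\ell=\min(y_3,y_4)$. The factors of $\Pi$ other
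than $\tau^{-2\nu}$ change by bounded ratios, and the radial weight is
$\tau^{1-2\nu}$. The Cauchy--Schwarz inequality gives
\[
\chi(0)^2\lesssim\frac1\nu\int_0^{\ell/4}\chi'^2\,\tau^{1-2\nu}d\tau
+\frac1{\ell^2}\int_0^{\ell/4}\chi^2\,\tau^{1-2\nu}d\tau .
\]
On these rays $\ell^{-2}\lesssim R_{123}^{-2}+R_{124}^{-2}$. Integrating over
$S_{12}$ and the direction of $\bm x$, and using Eq.~\eqref{gap}, we get
\begin{equation}
\int_{S_{12}}A_\phi^2\lesssim Q[\phi]/\nu .
\label{trace}
\end{equation}

\paragraph{An improved trial function.}
We cancel the leading part of $C_\Psi$ by taking, on the unit sphere,
\begin{equation}
\Psi_1=\Psi+\phi_1,\qquad
\phi_1=\sum_{i<j}v_{ij}\,(x_{ij}^{-2\nu}-1),\qquad
v_{12}=\frac{12}{R_{134}^2+R_{234}^2},
\end{equation}
with the other $v_{ij}$ obtained by permutation. The ratio $\phi_1/\Pi$ is
bounded and has finite energy, and it can be cut off at $R_T=\delta$ at a cost
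that vanishes with $\delta$. So $\phi_1\in\mathcal D_0$.

Each $v_{ij}$ is smooth on the sphere and even in its pair vector. Hence
$\phi_1$ and $\K\phi_1$ are bounded by a constant times
$\sum_{i<j}(\nu x_{ij}^{-2\nu}+|x_{ij}^{-2\nu}-1|)$, which is $O(\nu)$ in $L^2$
and in $L^3$. On $S_{12}$, $R_{134}$ is bounded below and $v_{12}=6/R_{134}^2$.
Thus $C_\Psi=v_{12}+O(\nu)$ and $C_{\Psi_1}=O(\nu)$ in $L^2(S_{12})$.

For $\phi\in\mathcal D_0$, Eq.~\eqref{green} reads
\begin{equation}
Q(\Psi_1,\phi)=\kappa^2\langle\Psi,\phi\rangle+\langle\K\phi_1,\phi\rangle
-12\nu S_d\int_{S_{12}}C_{\Psi_1}A_\phi .
\label{residual}
\end{equation}
Using $\|R_Tu_T\|\lesssim1$ together with Eqs.~\eqref{gap} and \eqref{trace}, we
find
\begin{equation}
|\langle\Psi_1,\phi\rangle|\lesssim Q[\phi]^{1/2},\qquad
|Q(\Psi_1,\phi)|\lesssim\nu\,Q[\phi]^{1/2}.
\end{equation}
Let $\lambda_*=Q[\Psi_1]/\|\Psi_1\|^2$, which we show below to be
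$-54\nu+O(\nu^2)$. There is a constant $M$ such that, for $-60\nu\le\lambda<0$,
\begin{align}
Q[\Psi_1+\phi]-\lambda\|\Psi_1+\phi\|^2
&\ge(\lambda_*-\lambda)\|\Psi_1\|^2-2M\nu\,Q[\phi]^{1/2}+Q[\phi]\nonumber\\
&\ge(\lambda_*-\lambda)\|\Psi_1\|^2-M^2\nu^2 .
\end{align}
The right side vanishes for $\lambda=\lambda_*-M^2\nu^2/\|\Psi_1\|^2$. Since
$\|\Psi_1\|^2\gtrsim1/\nu$, we conclude that
\begin{equation}
\lambda_*-O(\nu^3)\le\lambda_0\le\lambda_* .
\label{twosided}
\end{equation}

\paragraph{Evaluation.}
Write $Q[\Psi_1]=Q[\Psi]+Q(\Psi,\phi_1)+Q(\Psi_1,\phi_1)$. We have
$A_{\phi_1}=v_{12}$, and $\langle\Psi,\phi_1\rangle=O(\nu)$ because $\Psi$ is
bounded in $L^{3/2}$. The last term is $O(\nu^2)$ by Eq.~\eqref{residual}. By
Eq.~\eqref{green}, the middle term is $-I_1+O(\nu^2)$, where
Eq.~\eqref{convert} gives
\[
I_1=12\nu S_d\int_{S_{12}}v_{12}^2=2592\pi^3\nu+O(\nu^2).
\]
Also $\|\Psi_1\|^2=\|\Psi\|^2+O(\nu)$. Therefore
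\begin{equation}
\lambda_*=\kappa^2-\frac{I+I_1}{4\|u_T\|^2+12\langle u_{123},u_{124}\rangle}
+O(\nu^3).
\label{lstar}
\end{equation}
Here $\kappa^2=25\nu^2+O(\nu^3)$ and $I_1/(4\|u_T\|^2)=144\nu^2+O(\nu^3)$.

In Eq.~\eqref{J}, $t_2-\frac34$ and $t_3-\frac34$ are $O(\sqrt{t_1})$. Setting
them to zero changes the integrand by a relative amount $O(\nu\sqrt{t_1})$,
apart from integrable singularities at $t_2=0$ and $t_3=0$ whose contribution is
$O(\nu)$. Hence $\J=\J_0+O(\nu)$. Equations~\eqref{J0} and \eqref{small} then
give $\J=1/q+1/\nu+O(\nu)$, and Eq.~\eqref{ratio} becomes
\begin{align}
\frac{I}{4\|u_T\|^2}&=16P\,(\nu+q)\,s\,(1+2L\nu)+O(\nu^3)\nonumber\\
&=54\nu\,\big[1+(26\ln2-15\ln3-4)\,\nu\big]+O(\nu^3).
\label{Iexp}
\end{align}

The overlap is needed only at $d=2$, where $u_T=3/R_T^2$. We insert the Gaussian
$e^{-\rho^2}$ and exponentiate both denominators. The unit vectors that define
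$\bm y_3$ and $\bm y_4$ in Jacobi space have scalar product $1/3$, so
\begin{align}
\langle u_{123},u_{124}\rangle\big|_{d=2}
&=18\pi^3\int_0^\infty\!\!\int_0^\infty
\frac{d\xi\,d\eta}{(1+\xi+\eta)(1+\xi+\eta+\frac89\xi\eta)}\nonumber\\
&=18\pi^3\int_0^1\frac{\ln(9/8w)}{1-8w/9}\,dw=\frac{81\pi^3}{4}\,\Xi,\qquad
\Xi=\frac{\pi^2}{6}-\mathrm{Li}_2\big(\tfrac19\big).
\end{align}
In the second line we substituted $(w,w')=(\xi,\eta)/(1+\xi+\eta)$ and
integrated over $w'$. The denominator in Eq.~\eqref{lstar} is therefore
\begin{equation}
4\|u_T\|^2\Big[1+\frac{27}{2}\,\Xi\,\nu+O(\nu^2)\Big].
\label{overlap}
\end{equation}
Combining Eqs.~\eqref{twosided}--\eqref{overlap} gives
\begin{equation}
\sigma^2=54\nu-\big[729\,\Xi+97-54(26\ln2-15\ln3)\big]\nu^2+O(\nu^3).
\end{equation}
With $\epsilon=2\nu$, this completes the derivation of result (II).

Two checks are available. First, we can add the canonical scaling terms
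$-\epsilon v_2$ and $-\epsilon g$ to Nishida's RG equations (9a) and (9b) for
$d=2$ \cite{Nishida}. In his notation they then have a fixed point at
$v_2=\pi\epsilon$ and $g^2=4\pi^2\epsilon$, where his Eq.~(9c) oscillates with
$\sigma^2=27\epsilon$ at leading order. Second, the overlap correction in
Eq.~\eqref{overlap} can be written as $\frac{27}{8}\Xi(1-s)$. The same
correction, with $s=d-1$, appears when the exact Eq.~(2.15) of Ref.~\cite{HP}
for pure three-body forces is expanded around $d=2$.

\subsection{Limit cycle}

Equation~\eqref{radial} admits a choice of boundary condition at $\rho=0$ only in
the finitely many channels with $\lambda<1$. Because $\lambda_0<0$, every
self-adjoint choice gives a Hamiltonian that is unbounded below and has essential
spectrum $[0,\infty)$. It therefore has isolated negative eigenvalues, which are
incompatible with continuous scale invariance.

To display the RG flow in the lowest channel, we cut off Eq.~\eqref{radial} at
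$\rho=1/\Lambda$. We define a dimensionless four-body coupling $\hat H$ by the
boundary condition $\rho f'/f=(1+\hat H)/(1-\hat H)$ at the cutoff. Requiring
the zero-energy solution $f=\cos[\sigma\ln(\Lambda_*\rho)]$ to be independent of
$\Lambda$ gives
\begin{equation}
\Lambda\frac{d\hat H}{d\Lambda}
=\frac12(1+\hat H)^2+\frac{\sigma^2}{2}(1-\hat H)^2 .
\end{equation}
This is the three-body beta function of Refs.~\cite{MB1,MB2} with $s^2$ replaced
by $-\sigma^2$. By result (I), it has no real zero for any $2<d\le d_1$. The
flow is the limit cycle
\begin{equation}
\hat H(\Lambda)=-\frac{\cos[\sigma\ln(\Lambda/\Lambda_*)+\arctan\sigma]}
{\cos[\sigma\ln(\Lambda/\Lambda_*)-\arctan\sigma]},
\end{equation}
where $\Lambda_*$ is a four-body parameter.

For $\Lambda\to\infty$, the bound states are $f=K_{i\sigma}(\sqrt{2|E|}\,\rho)$.
Matching their phase at small $\rho$ to that of the zero-energy solution gives
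\begin{equation}
E_n=-2\Lambda_*^2\exp\frac{2\arg\Gamma(1+i\sigma)-(2n+1)\pi}{\sigma},
\qquad n\in\mathbb Z .
\end{equation}
The two-body and three-body Hamiltonians at $\hat G_+$ are scale invariant and
nonnegative, so there is no dimer or trimer into which these tetramers could
decay. By result (II), $\Lambda_*$ is the only four-body parameter with zero
angular momentum when $d$ is close to $2$. In that limit the discrete scaling
factor diverges with the essential singularity that is characteristic of a
fixed-point merger \cite{Kaplan}:
\begin{equation}
e^{\pi/\sigma}=\exp\Big[\frac{\pi}{\sqrt{27(d-2)}}+O\big(\sqrt{d-2}\big)\Big].
\end{equation}

\section{Summary}\label{sum}

We have extended the RG analysis of Refs.~\cite{MB1,MB2} to four bosons at the
UV fixed point $\hat G_+$. The three-body sector there is scale invariant for
$2<d\le d_1$, but the four-body sector is not scale invariant at any of these
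dimensions. Its coupling runs on a limit cycle and produces a geometric tower of
stable tetramers. Along this branch, conformality is therefore lost at $d=2$
rather than at $d_1=2.30$. The exponent vanishes as $\sqrt{27(d-2)}$ at the
dimension where Nishida's semisuper Efimov effect occurs, and its first
correction is given by Eq.~\eqref{c2}.

The bound in Eq.~\eqref{resultI} fixes the sign of $\lambda_0$ but is not sharp.
Because $c_2$ is large, Eq.~\eqref{resultII} is quantitative only for
$d-2\ll0.1$. We have not determined the number of imaginary exponents away from
$d=2$, and we make no claim about the upper window $d_2<d<4$.

\begin{thebibliography}{99}
\bibitem{Kaplan} D.B. Kaplan, J.-W. Lee, D.T. Son, and M.A. Stephanov,
Conformality lost, Phys. Rev. D \textbf{80}, 125005 (2009).
\bibitem{Efimov} V. Efimov, Energy levels arising from resonant two-body forces
in a three-body system, Phys. Lett. B \textbf{33}, 563 (1970).
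\bibitem{BHvK} P.F. Bedaque, H.-W. Hammer, and U. van Kolck, Renormalization of
the three-body system with short-range interactions, Phys. Rev. Lett.
\textbf{82}, 463 (1999).
\bibitem{MB1} A. Mohapatra and E. Braaten, Conformality lost in Efimov physics,
Phys. Rev. A \textbf{98}, 013633 (2018), arXiv:1710.08447.
\bibitem{MB2} A. Mohapatra and E. Braaten, Loss of conformality in Efimov
physics, arXiv:1812.06153.
\bibitem{Nielsen} E. Nielsen, D.V. Fedorov, A.S. Jensen, and E. Garrido, The
three-body problem with short-range interactions, Phys. Rep. \textbf{347}, 373
(2001).
\bibitem{Anyons} Y. Nishida, Renormalization group analysis of resonantly
interacting anyons, Phys. Rev. D \textbf{77}, 061703(R) (2008).
\bibitem{Nishida} Y. Nishida, Semisuper Efimov effect of two-dimensional bosons
at a three-body resonance, Phys. Rev. Lett. \textbf{118}, 230601 (2017),
arXiv:1702.07532.
\bibitem{Horinouchi} Y. Horinouchi, Universality of semisuper-Efimov effect,
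arXiv:2002.07330.
\bibitem{Rau} J. Rau and M.R. Schulz, On the Efimov effect for four particles in
dimension two, arXiv:2602.05942.
\bibitem{HP} O. Hryhorchak and V. Pastukhov, Efimov-like physics in
fraction-dimensional Bose systems with three-body interaction, arXiv:2109.02389.
\bibitem{WC} F. Werner and Y. Castin, Unitary gas in an isotropic harmonic trap:
symmetry properties and applications, Phys. Rev. A \textbf{74}, 053604 (2006).
\bibitem{AHS} S. Albeverio, R. H{\o}egh-Krohn, and L. Streit, Energy forms,
Hamiltonians, and distorted Brownian paths, J. Math. Phys. \textbf{18}, 907
(1977).
\bibitem{HHLT} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev, and
J. Tidblom, Many-particle Hardy inequalities, J. London Math. Soc. \textbf{77},
99 (2008), arXiv:math/0608299.
\end{thebibliography}

\end{document}
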